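\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\caN}{\mathcal N}
\newcommand{\caS}{\mathcal S}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Phase separation in the Hubbard model with any mass imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.} We consider two species of fermions on $\bbZ^d$ with hopping
amplitudes $1$ and $t$ and on-site repulsion $U$. For every $t<1$ and all large $U$,
we prove that the lightly doped ground state separates into a fully polarized metal
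and a phase that is half filled up to $U^{-3/2}$. In zero field the density of holes
jumps to a value of order $U^{-d/(d+2)}$, as Visscher and Emery, Kivelson and Lin
predicted for equal masses. Earlier results away from half filling required very
different masses and negligible exchange. The proof uses a bound on eigenvalue sums
of the discrete Robin Laplacian in arbitrary domains, and a surgery that needs no
information on the magnetic order of the half-filled phase.}

\vspace{1mm}\noindent
{\footnotesize {\it Keywords:} Hubbard model; phase separation; Nagaoka
ferromagnetism; Robin Laplacian.}

\vspace{1mm}\noindent
{\footnotesize {\it Math.\ Subj.\ Class.:} 82B10, 82B20, 82B26}
\end{quote}

\section{Introduction}

Removing a few electrons from a Mott insulator puts two mechanisms in conflict.
Superexchange favours antiparallel neighbours and gains an energy of order $1/U$ per
site. A hole moves most easily among parallel spins, as Nagaoka's theorem shows
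\cite{Nag}. Visscher \cite{Vis} proposed that the Hubbard model resolves the conflict
by phase separation, and Emery, Kivelson and Lin \cite{EKL} developed this picture for
the $t$-$J$ model. The holes should collect in a fully polarized metal, whose pressure
balances the exchange energy of the undoped antiferromagnet. This remains a conjecture
in dimensions $d\geq2$. Even the stability of the polarized state at a positive density
of holes is open; see \cite{Lieb,Tas} for surveys and \cite{PV} for recent numerical
work.

More is known when one species is much heavier than the other. In the Falicov-Kimball
model the heavy particles do not move. They form a chessboard when both densities are
$\frac12$ \cite{KL}, and this order survives a small hopping at strong coupling
\cite{DFF}. Kennedy found phase separation in the neutral model \cite{Ken}. Away from
half filling, Freericks, Lieb and Ueltschi proved that the two species segregate
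\cite{FLU}; see also \cite{Gol}. The work closest to ours is that of Ueltschi
\cite{Uel}, who extended segregation to mobile heavy particles. His proof needs both
the heavy hopping and $1/U$ to be smaller than a surface energy, which vanishes at half
filling. It therefore covers neither comparable masses nor the dopings at which
exchange competes with the motion of holes. We treat both regimes.

For a finite set $A\subset\bbZ^d$, $d\geq1$, the Hamiltonian is
\begin{equation}
H_A=-\sum_{\substack{x,y\in A\\|x-y|=1}}
\bigl(c_{x1}^\dagger c_{y1}+t\,c_{x2}^\dagger c_{y2}\bigr)+U\sum_{x\in A}n_{x1}n_{x2}.
\end{equation}
Species 1 is light, species 2 is heavy, and $0\leq t<1$. We write
$$
h_x=(1-n_{x1})(1-n_{x2}),\qquad D_x=n_{x1}n_{x2},\qquad \eta_x=n_{x2}
$$
for the indicators of a hole, a doubly occupied site and a heavy particle, and
$h(A)=\sum_{x\in A}h_x$, etc. States of the infinite system are always translation
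invariant. A {\it ground state with densities} $\rho_1,\rho_2$ is a state that
minimizes the energy per site among the states with these densities. Its {\it doping}
is $\delta=1-\rho_1-\rho_2$. We take $\delta>0$; negative dopings follow by
particle-hole symmetry.

Two kinds of states will coexist. Let $\eps_k=2d-2\sum_i\cos k_i$. The {\it polarized
metal} $\omega_\mu$ has no heavy particle, and its light particles form the free Fermi
sea with density of holes
$$
\delta_\mu=(2\pi)^{-d}\,\bigl|\{k\in[-\pi,\pi]^d:\eps_k<\mu\}\bigr|.
$$
A state $\omega$ is {\it nearly half filled} if $\omega(h_0)\leq U^{-3/2}$ and
$\omega(D_0)\leq U^{-3/2}$. An example is the state $\omega_{\rm H}$ with one heavy
particle at every site and no light particle.

\begin{theorem}\label{thmmain}
There exist positive constants $a,c,C,U_0$, depending only on $d$, such that the
following holds for $U\geq U_0$ and $0\leq t\leq1-U^{-a}$. Put
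$\delta_+=c\,(1-t)^{d(2d+5)/2}$. Suppose that $0<\rho_2<1$ and
$$
C\,U^{-(1+a)\frac d{d+2}}\leq\delta\leq(1-\rho_2)\,\delta_+ .
$$
\begin{itemize}
\item[(a)] Every ground state with densities $\rho_1,\rho_2$ has the form
$(1-\nu)\,\omega_\mu+\nu\,\omega'$, where $0<\nu<1$, $\omega_\mu$ is a polarized
metal, and $\omega'$ is nearly half filled.
\item[(b)] If moreover $\delta\geq C\,U^{-\frac d{d+2}}(1-\rho_2)$, the species
segregate completely: $\nu=\rho_2$, $\omega'=\omega_{\rm H}$, and
$\delta_\mu=\delta/(1-\rho_2)$.
\end{itemize}
\end{theorem}

The setting of \cite{Vis,EKL} is that of zero magnetic field, where only the total
density is fixed. Let $e_*(\delta)$ be the minimal energy per site among all states
with doping $\delta$.

\begin{corollary}\label{corzero}
For the same $U$ and $t$ there is a critical doping $\delta_{\rm c}<\delta_+$, with
$c\leq\delta_{\rm c}\,U^{d/(d+2)}\leq C$, that has the following properties.
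\begin{itemize}
\item[(a)] The function $e_*$ is affine on $[U^{-3/2},\delta_{\rm c}]$. In the
interior of this interval every minimizer is a nontrivial mixture of a nearly
half-filled state and the polarized metal with doping $\delta_{\rm c}$.
\item[(b)] For $\delta_{\rm c}\leq\delta\leq\delta_+$, the polarized metal is the only
minimizer.
\end{itemize}
\end{corollary}

Thus an arbitrarily small mass imbalance gives, at large $U$, both the predicted
first-order transition and saturated ferromagnetism at positive density of holes. The
Hubbard point $t=1$ itself is not covered. We do not prove that $\omega'$ is exactly
half filled in general, and we say nothing about its magnetic order. Our parameters lie
below the threshold $t_{\rm c}$ of \cite{Uel}, so the question raised there about
$t>t_{\rm c}$ is not addressed.

The proof has two parts. First, a heavy particle can hop without creating a doubly
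occupied site only into a hole. Keeping track of this hole in the Schwarz inequality
turns the heavy particles into a Robin boundary condition for the holes, with parameter
$1-t$. At low density of holes, any positive Robin parameter gives a positive surface
energy. Second, we use this surface energy to remove droplets of metal from a state.
The rest of the system is compared with the true ground state, whose energy we never
compute.

Section \ref{secsum} contains the bound for the Robin Laplacian. Section \ref{secdisc}
discusses the phase diagram. Section \ref{secseg} treats the regime of complete
segregation, and Section \ref{secdrop} carries out the surgery. The results above are
proved in Section \ref{secgs}. Throughout, $c$ and $C$ denote positive constants that
depend only on $d$, and distances are $\ell^1$ distances.

\section{Sum of lowest eigenvalues of the discrete Robin Laplacian}\label{secsum}

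Let $\Omega\subset\bbZ^d$ be finite, and extend functions on $\Omega$ by zero. For a
bond $b=\{x,y\}$ write $\nabla_b\varphi=\varphi(x)-\varphi(y)$, with a fixed
orientation. Let $\kappa(x)$ be the number of neighbours of $x$ outside $\Omega$. For
$0<\tau\leq1$, the Robin Laplacian $L_{\Omega,\tau}$ is defined by the form
\begin{equation}
(\varphi,L_{\Omega,\tau}\varphi)=\sum_{b\subset\Omega}|\nabla_b\varphi|^2
+\tau\sum_{x\in\Omega}\kappa(x)|\varphi(x)|^2 .
\end{equation}
The bulk term of its eigenvalue sums is the pressure of free fermions,
\begin{equation}
p=p(\mu)=\int(\mu-\eps_k)_+\,\dd k ,
\end{equation}
where $\dd k$ is the normalized measure on $[-\pi,\pi]^d$. For $0<\mu\leq1$, the
numbers $\delta_\mu$ and $p(\mu)$ are comparable to $\mu^{d/2}$ and $\mu^{1+d/2}$. Let
$\partial_r\Omega=\{x\in\Omega:\dist(x,\Omega^{\rm c})\leq r\}$.

\begin{theorem}\label{thmrobin}
There is $c_0\in(0,1]$, depending only on $d$, such that for all finite $\Omega$, all
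integers $r\geq1$, and $0<\mu\leq c_0(\tau/r)^{2d+5}$,
$$
\Tr(\mu-L_{\Omega,\tau})_+\leq p(\mu)\,\bigl(|\Omega|-c_0|\partial_r\Omega|\bigr).
$$
\end{theorem}

For $\tau=1$ and $r=1$ this is the low-density bound of \cite{FLU,Uel}, up to the
constant. It fails for $\tau=0$. It matters below that the coefficient of the boundary
term depends on neither $\tau$ nor $r$. We start from the identity of Li and Yau
\cite{LY}. Step 2 of the proof is a pointwise argument of the kind used in
\cite{Rum,FLLS}, and Step 3 is a discrete Kato inequality.

\begin{proof}
Let $\varphi_j$ be real orthonormal eigenvectors for the eigenvalues less than $\mu$,
and let $\gamma$ be the projection onto their span. Put
$$
u(x)=(\varphi_j(x))_j,\qquad g(x)=|u(x)|,\qquad
n(k)=\sum_j|\hat\varphi_j(k)|^2\leq|\Omega| .
$$
Write $u=u^<+u^>$, where $u^<$ contains the Fourier modes with $\eps_k\leq4\mu/\tau$.
Bessel's inequality gives, for every bond,
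\begin{equation}\label{bessel}
|\nabla_bu^<|^2\leq\int_{\eps_k\leq4\mu/\tau}\eps_k\,\dd k\leq\Theta p,
\qquad\Theta=C\tau^{-1-d/2}\geq1 .
\end{equation}
We introduce four nonnegative quantities:
\begin{align*}
I&=\int(\mu-\eps_k)_+\bigl(|\Omega|-n(k)\bigr)\dd k,
& T&=\sum_{b\subset\bbZ^d}|\nabla_bu^>|^2,\\
G&=\sum_{x\in\Omega}\kappa(x)g(x)^2,
& P&=\sqrt{\Theta p}\,\sum_{x\in\Omega}\kappa(x)g(x).
\end{align*}

{\it Step 1.} The form of $L_{\Omega,\tau}$ is that of the Laplacian on $\bbZ^d$, minus
$1-\tau$ times the contribution of the boundary bonds. Hence the deficit
$\mathcal E=p|\Omega|-\Tr(\mu-L_{\Omega,\tau})_+$ satisfies
$$
\mathcal E=I+\int(\eps_k-\mu)_+n(k)\,\dd k-(1-\tau)G
\geq I+(1-\tfrac\tau4)T-(1-\tau)G .
$$
Now $G$ is the sum of $\nabla_bu\cdot(\nabla_bu^>+\nabla_bu^<)$ over the boundary
bonds. By \eqref{bessel} we get $G\leq\sqrt{GT}+P$, so that $G\leq T+2P$. Therefore
\begin{equation}\label{deficit}
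\mathcal E\geq I+\tfrac\tau4T+\tfrac\tau2G-2P .
\end{equation}

{\it Step 2.} Let $\Gamma$ be the projection onto the modes with $\eps_k\leq\mu/2$. Its
diagonal is the constant $\rho=\delta_{\mu/2}$. Put $g_0=\frac12\sqrt\rho$, so that
$\mu g_0^2$ is comparable to $p$, and let
$$
S=\{x\in\Omega:g(x)<g_0\}.
$$
Consider the projection $\gamma'=1_\Omega-\gamma$, and let $1_x$ be the unit vector at
$x$. For $x\in S$,
$$
\sqrt\rho\,\|\Gamma\gamma'1_x\|\geq(1_x,\gamma'\Gamma1_x)
\geq\rho-g(x)\sqrt\rho\geq\tfrac12\rho .
$$
Summing over $x$ gives $\frac14\rho|S|\leq\Tr\Gamma\gamma'\leq2I/\mu$. Thus
\begin{equation}\label{lowdens}
p|S|\leq CI .
\end{equation}

{\it Step 3.} Multiply the eigenvalue equations by $\varphi_j(x)$, sum over $j$, and
use $u(x)\cdot u(y)\leq g(x)g(y)$. We obtain
$$
\sum_{y\in\Omega,\,|y-x|=1}\bigl(g(x)-g(y)\bigr)+\tau\kappa(x)g(x)\leq\mu g(x),
\qquad x\in\Omega .
$$
(This is trivial if $g(x)=0$.) Multiply by $\zeta=(g_0-g)_+$ and sum over $\Omega$. For
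$b\subset\Omega$ we have $|\nabla_b\zeta|\leq|\nabla_bg|\leq|\nabla_bu|$, and
$\nabla_b\zeta=0$ unless $b$ meets $S$. With \eqref{bessel} and \eqref{lowdens},
$$
\tau\sum_\Omega\kappa g\zeta\leq\mu g_0^2|S|+\sum_{b\cap S\neq\emptyset}|\nabla_bu|^2
\leq2T+C\Theta I .
$$
Since $g_0g\leq g\zeta+g^2$, it follows that
$$
P\leq C\tau^{-1}\sqrt{\Theta\mu}\,(T+G+\Theta I).
$$
Our assumption gives $\mu\leq c_0\tau^{5+3d/2}$. For small $c_0$ we can then absorb $P$
in \eqref{deficit}, and we find
\begin{equation}\label{deficit2}
\mathcal E\geq\tfrac12I+\tfrac\tau8T .
\end{equation}

{\it Step 4.} Join each $x\in\partial_r\Omega\setminus S$ to $\Omega^{\rm c}$ by a path
of at most $r$ bonds. Along this path $u$ changes by at least $g_0$. The part $u^<$
accounts for at most $r\sqrt{\Theta p}$, which is less than $\frac12g_0$ for small
$c_0$. The sum of $|\nabla_bu^>|^2$ along the path is therefore at least $g_0^2/4r$. A
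bond lies on at most $(2r+1)^d$ paths, so
$$
p\,|\partial_r\Omega\setminus S|\leq Cr^{d+1}\mu T\leq\tau T .
$$
Together with \eqref{lowdens} and \eqref{deficit2}, this gives
$\mathcal E\geq cp|\partial_r\Omega|$.
\end{proof}

\section{A discussion of coexistence}\label{secdisc}

From now on $\tau=1-t$ and $J=1/U$. We introduce a chemical potential $\mu$ for the
holes and a field $v$, and set
\begin{equation}
K_A=H_A+(2d-\mu)\bigl(h(A)-D(A)\bigr)+v\,\eta(A).
\end{equation}
Let $E_A$ be the lowest eigenvalue of $K_A$. A {\it ground state for} $(\mu,v)$
minimizes the expectation of $K$ per site, and we denote the minimum by $e(\mu,v)$.

We use the following standard facts \cite{AM,BR}. The function $e$ is continuous, and
it is the limit of $E_\Lambda/|\Lambda|$ along cubes $\Lambda$. Every ground state is
an average of ergodic ground states. In an ergodic state,
$\eta(\Lambda)/|\Lambda|$ converges in mean square to $\rho_2$.

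Some energies are explicit. The filled band of light particles has energy $0$, and
$\omega_{\rm H}$ has energy $v$ per site. Without heavy particles, the holes are free
fermions with dispersion $\eps_k-\mu$. Among such states the energy per site is
minimized only by $\omega_\mu$, and the minimum is $-p(\mu)$. In particular
$e(\mu,v)\leq-p(\mu)$.

The half-filled antiferromagnet gains an energy of order $J$ per site, so it competes
with the metal when $p(\mu)$ is of order $J$. Heuristically, a wall then costs
$p/\sqrt\mu$ per unit area, which is much more than the exchange energy $J$ that it can
gain. One expects a sharp transition. To state it, define $\mu_\pm$ by
\begin{equation}
p(\mu_-)=U^{-1-a},\qquad\mu_+=c_0\tau^{2d+5}.
\end{equation}

\begin{theorem}\label{thmdiag}
There exist $a>0$ and $C_0,U_0<\infty$, depending only on $d$, such that the following
holds for $U\geq U_0$ and $\tau\geq U^{-a}$. For each $\mu\in[\mu_-,\mu_+]$ there is a
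critical field $v_{\rm c}(\mu)$ with these properties.
\begin{itemize}
\item[(i)] If $v>v_{\rm c}$, the only ground state is $\omega_\mu$.
\item[(ii)] If $v<v_{\rm c}$, every ground state is nearly half filled.
\item[(iii)] If $v=v_{\rm c}$, the ground states include $\omega_\mu$ and a nearly
half-filled state. Every ergodic ground state is of one of these two kinds.
\end{itemize}
If $p(\mu)\geq C_0J$, then $v_{\rm c}=-p(\mu)$ and the nearly half-filled ground state
is $\omega_{\rm H}$.
\end{theorem}

The last regime is the easy one, because both phases are explicit and the energy
controls the size of the interface. When $p$ is of order $J$, the half-filled phase is
a quantum antiferromagnet with unknown energy. Its fluctuations produce rare regions
without heavy particles, which look locally like droplets of metal. A bound that
charges every such region must have an error proportional to the volume, and any such
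error could hide a continuous transition. We therefore remove only the droplets that
are connected to a sparse set of seeds. The error is then proportional to the number of
seeds, whose density we send to zero.

\section{Heavy particles repel holes}\label{secseg}

We work in a cube $\Lambda$, in the basis of occupation configurations $\sigma$. The
hopping on a bond $b=\{x,y\}$ is $T_b=T_b^{h}+T_b^{D}+T_b^{p}$. The first term
exchanges a hole with a singly occupied site. The second exchanges a doubly occupied
site with a singly occupied one. The third connects two singly occupied sites of
different species with a hole and a doubly occupied site. All matrix elements have
modulus at most 1. We always estimate them by
\begin{equation}\label{schwarz}
2|\psi(\sigma)\psi(\sigma')|\leq s|\psi(\sigma)|^2+s^{-1}|\psi(\sigma')|^2 ,
\end{equation}
so our bounds remain valid if some matrix elements are deleted.

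Let $u_b$ be the indicator that $x$ and $y$ are singly occupied by different species.
Take $s=1$ for the first two terms, and $s$ a large multiple of $J$ for the third. For
large $U$ we get
\begin{equation}\label{bond}
\pm T_b^h\leq h(b),\qquad
\pm(T_b^D+T_b^p)\leq CJu_b+\frac U{40d}\,D(b).
\end{equation}

The kinetic energy of holes on $b$ is $k_b=h(b)+T_b^h$. For a bond with only one
endpoint $x$ in $\Lambda$ we put $k_b=h_x$. Then
\begin{equation}\label{splitK}
K_\Lambda=\sum_{b\cap\Lambda\neq\emptyset}k_b-\mu h(\Lambda)
+\sum_{b\subset\Lambda}(T_b^D+T_b^p)+(U-2d+\mu)D(\Lambda)+v\eta(\Lambda).
\end{equation}
Let $f_x=(-1)^{|x|}c_{x1}^\dagger$, and let $w_b=h_x\eta_y+\eta_xh_y$ indicate a hole
next to a heavy particle. If $b\subset\Lambda$ carries no heavy particle, then
$k_b=(f_x-f_y)^\dagger(f_x-f_y)$. If it carries one, then $h(b)=w_b$ and
$T_b^h\geq-tw_b$. If it carries two, then $k_b=0$. Hence
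\begin{equation}\label{robinform}
k_b\geq(1-\eta_x)(1-\eta_y)(f_x-f_y)^\dagger(f_x-f_y)+\tau w_b .
\end{equation}

The right side commutes with the positions of the heavy particles. Fix these positions,
and consider functions $\varphi$ that vanish on them and outside $\Lambda$. The right
side of \eqref{robinform} is then the second quantization of $c_b|\nabla_b\varphi|^2$,
where $c_b=\tau$ if $b$ carries a heavy particle and $c_b=1$ otherwise. Likewise, $h_x$
is the second quantization of $|\varphi(x)|^2$. A second-quantized form is bounded
below by the sum of its negative eigenvalues.

Let $\Omega$ be the set of sites of $\Lambda$ without a heavy particle. We have
$\sum_bu_b\leq2d\min\{|\partial_1\Omega|,\eta(\Lambda)\}$. Combine
\eqref{bond}--\eqref{robinform} with Theorem \ref{thmrobin} for $r=1$. For
$0<\mu\leq\mu_+$ we obtain the operator inequality
\begin{equation}\label{basic}
K_\Lambda\geq-p|\Omega|+v\eta(\Lambda)+c_0p|\partial_1\Omega|
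-C_*J\min\{|\partial_1\Omega|,\eta(\Lambda)\}+\tfrac U2D(\Lambda),
\end{equation}
with $C_*=C_*(d)$. We set $C_0=\max\{1,2C_*/c_0\}$ and $C_1=C_0+C_*+1$.

\begin{proof}[Proof of Theorem \ref{thmdiag} when $p\geq C_0J$]
In this case \eqref{basic} gives
\begin{equation}\label{segr}
K_\Lambda\geq-p|\Lambda|+(v+p)\eta(\Lambda)+\tfrac12c_0p|\partial_1\Omega|
+\tfrac U2D(\Lambda).
\end{equation}
Compare with $\omega_\mu$ and $\omega_{\rm H}$, whose energies are $-p$ and $v$. A
ground state has no doubly occupied site, and $\eta_x=\eta_y$ for all neighbours. So an
ergodic ground state is either $\omega_\mu$ or $\omega_{\rm H}$, and the sign of $v+p$
decides between them.
\end{proof}

In a finite cube, one can compare \eqref{segr} with the segregated trial state of
\cite{Uel}. Under the conditions of Theorem \ref{thmmain}(b), this bounds the
expectation of $|\partial_1\Omega|$ in a canonical ground state by
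$O(|\Lambda|^{1-1/d})$, which is the form in which segregation is stated there.

When $p\leq C_0J$, the inequality \eqref{basic} still has three consequences.
\begin{itemize}
\item[(A)] If $v\geq C_1J$, then $e(\mu,v)=-p$.
\item[(B)] If $v\leq-C_1J$, then
$K_\Lambda\geq v|\Lambda|+J|\Omega|+\frac U2D(\Lambda)$. The only ground state is
$\omega_{\rm H}$, and $e(\mu,v)=v<-p$.
\item[(C)] If $|v|\leq C_1J$, then $K_\Lambda\geq\frac U2D(\Lambda)-CJ|\Lambda|$. Every
state with nonpositive energy per site satisfies $\omega(D_0)\leq CJ^2$.
\end{itemize}

\section{Removing droplets of metal}\label{secdrop}

In this section $U^{-1-a}\leq p\leq C_0J$ and $|v|\leq C_1J$. For $A\subset\Lambda$ we
write $A_r=\{x\in\Lambda:\dist(x,A)\leq r\}$.

The first step is a decoupling with two different cuts. The exchange energy is cut at
the boundary of a set $X$, and the motion of holes at the boundary of a larger set $Z$.
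Between the two cuts we freeze the isolated holes, and everything else stays in the
outer system. Let $k(Z)$ be the sum of $k_b$ over the bonds with
$\emptyset\neq b\cap\Lambda\subset Z$. Let $\partial Z$ be the set of endpoints of the
bonds in $\Lambda$ that have exactly one endpoint in $Z$.

\begin{lemma}\label{lemcut}
If $X_1\subset Z\subset\Lambda$ and $0<\lambda\leq1$, then
\begin{align*}
K_\Lambda-E_\Lambda\geq{}&k(Z)-\mu h(Z)-E_X+\tfrac{3U}4D(X)-\tfrac U{20}D(X_1)
-CJ\eta(X_1)\\
&-C\lambda\,h(Z\setminus X)-C\lambda^{-1}D(Z_2)-C\,h(\partial Z).
\end{align*}
\end{lemma}

\begin{proof}
Let $Y(\sigma)$ be the set of holes in $Z\setminus X$ that have no doubly occupied
neighbour. Let $\Pi_Y$ project onto the configurations with $Y(\sigma)=Y$, and put
$$
K^{\rm out}=\sum_Y\Pi_Y\,K_{\Lambda\setminus(X\cup Y)}\,\Pi_Y .
$$
Take ground states with definite particle numbers in $X$ and in
$\Lambda\setminus(X\cup Y)$, and fill $Y$ with light particles. This product state
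shows that $E_\Lambda\leq E_X+E_{\Lambda\setminus(X\cup Y)}$. Hence
$K^{\rm out}\geq E_\Lambda-E_X$. It remains to bound
$K_\Lambda-K^{\rm out}-k(Z)+\mu h(Z)$ from below.

The diagonal part of this operator is at least
$$
(U-2d)D(X)-|v|\eta(X)-2d\bigl(h(Z\setminus X)-|Y|\bigr).
$$
The last bracket is at most $2d\,D(Z_1)$.

Now consider a transition $\sigma\to\sigma'$ on a bond $b\subset\Lambda$. It occurs in
$K^{\rm out}$ exactly when $Y(\sigma)=Y(\sigma')$ and $b$ avoids $X\cup Y(\sigma)$. It
occurs in $k(Z)$ exactly when it moves a hole and $b\subset Z$. There are three cases.

{\it The bond meets $X$.} Then $b\subset Z$, so the moves of holes cancel. By
\eqref{bond}, the other transitions cost at most $CJ\eta(X_1)+\frac U{20}D(X_1)$ in
total.

{\it The bond avoids $X$, and a hole moves.} If $b$ avoids $Z$, the transition cancels
against $K^{\rm out}$. If $b$ has one endpoint in $Z$, it costs at most $h(b)$. If
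$b\subset Z$, it cancels against $k(Z)$, and it survives only if it also occurs in
$K^{\rm out}$. The hole then has a doubly occupied neighbour in both configurations.
These terms cost at most $CD(Z_1)$.

{\it The bond avoids $X$, and the transition belongs to $T_b^D+T_b^p$.} A hole on $b$
is adjacent to a doubly occupied site, so $b$ avoids $Y(\sigma)$ and $Y(\sigma')$. The
transition thus survives only if $Y(\sigma)\neq Y(\sigma')$. This requires a hole in
$Z\setminus X$ next to $b$, present in both configurations. One of the two
configurations has a doubly occupied site on $b$. In \eqref{schwarz} we give it the
weight $\lambda^{-1}$, and we give the other the weight $\lambda$. The total cost is at
most $C\lambda h(Z\setminus X)+C\lambda^{-1}D(Z_2)$.
\end{proof}

We next fix the scales:
\begin{equation}
R=\lceil U^a\rceil,\qquad\ell=R^5,\qquad V=\frac1{4dR\ell^{d+1}},\qquad
\xi=\frac RV,\qquad W=R\xi .
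\end{equation}
Only finitely many powers of $R$ occur below, with exponents that depend on $d$. We
choose $a$ so small that all of them are $o(U^{1/(d+2)})$, and then we take $U_0$
large. Recall that $\tau\geq1/R$, $p\geq J/R$, and $\mu\leq CU^{-2/(d+2)}$.

Tile $\bbZ^d$ by cubes of side $\ell$, called {\it blocks}, and let $\Lambda$ be a
union of blocks. If $\varphi$ vanishes at a site of a block $Q$, then summing along
paths in $Q$ gives
\begin{equation}\label{poinc}
\frac\tau2\sum_{b\subset Q}|\nabla_b\varphi|^2\geq2V\sum_{x\in Q}|\varphi(x)|^2 .
\end{equation}

Given a configuration, declare the blocks of $\Lambda$ {\it open} independently, with
probabilities $F(\eta(Q))$, where
\begin{equation}
F(n)=\ee^{-n/R^2}\quad\text{if }n\leq R^3,\qquad F(n)=0\quad\text{if }n>R^3 .
\end{equation}
Fix a set $\caS$ of blocks, the {\it seeds}. The {\it cluster} $M$ is the smallest
union of blocks that contains every open seed and every open block within distance $W$
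of $M$. A block of $\Lambda$ is {\it examined} if it is a seed or lies within distance
$W$ of $M$.

A block of $M$ is {\it defective} if it contains a heavy particle, or if it shares a
face with a block that is not in $M$. Let $\caN$ be the number of defective blocks. For
every configuration and every $j\geq1$,
\begin{equation}\label{geom}
|M_j\setminus M|\leq Cj^d\ell^{d-1}\caN .
\end{equation}

The surgery needs something to put in place of a droplet. We make the following
hypothesis, which is verified in Section \ref{secgs}.
\begin{itemize}
\item[(H)] Some nearly half-filled state $\omega'$ has energy per site at most $-p$.
\end{itemize}
By \eqref{bond} and (C), $|\omega'(T_b)|\leq CJ$ for every bond. Restricting $\omega'$
to $M$ therefore gives
\begin{equation}\label{filler}
E_M\leq-p|M|+CJ\ell^{d-1}\caN .
\end{equation}

\begin{proposition}\label{propdrop}
Assume {\rm(H)}, and let $\psi$ be a normalized vector. Choose $\sigma$ with
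probability $|\psi(\sigma)|^2$, and then choose the open blocks. For any set of seeds,
$$
J\,\bbE\,\caN\leq(\psi,K_\Lambda\psi)-E_\Lambda+\ee^{-R/2}|\caS| .
$$
\end{proposition}

The proof combines a Peierls estimate with the IMS localization formula \cite{CFKS} and
with exponential weights in the manner of Agmon \cite{Agm}.

\begin{proof}
Let $\chi_M(\sigma)^2$ be the probability that the cluster is $M$, with
$\chi_M\geq0$. For each $M$ that can occur, this is the product of $F(\eta(Q))$ over
the blocks of $M$ and of $1-F(\eta(Q))$ over the other examined blocks. On the support
of $\chi_M$, each block of $M$ has at most $R^3$ heavy particles, and each other
examined block has at least one.

We first show that, as forms on vectors with this support,
\begin{equation}\label{fixedM}
K_\Lambda-E_\Lambda\geq cJR^4\ell^{d-1}\caN+\frac U6D(M_1)
+\frac\tau2\sum_{b\subset\Lambda,\;b\cap M\neq\emptyset}w_b .
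\end{equation}
This is trivial if $M$ is empty.

{\it Step 1: averaging the cuts.} Let $s\geq1$ and $r\geq0$ be independent random
integers, the second possibly infinite, with
$$
\bbP(s>j)=\ee^{-j/\xi},\qquad\bbP(r\geq j)=\max\{2^{-j},U^{-1/2}\},\qquad j\geq0 .
$$
Put $Z=M_s$ and $X=M_{\min\{r,s-1\}}$, so that $X_1\subset Z$. Let
$$
\alpha_x=\bbP(x\in Z),\qquad\alpha_b=\bbP(b\cap\Lambda\subset Z),\qquad
\beta_x=\bbP(x\in X).
$$
At distance $j$ from $M$ we have $\alpha_x=\ee^{-(j-1)_+/\xi}$ and
$\beta_x=\max\{2^{-j},U^{-1/2}\}\,\ee^{-j/\xi}$. In particular $\alpha_x=1$ and
$\beta_x\geq\frac13$ on $M_1$. We also have
$$
\bbP(x\in X_1)\leq3\beta_x,\qquad
\bbP(x\in Z_2)\leq CU^{1/2}\beta_x,\qquad
\bbP(x\in\partial Z)\leq C\xi^{-1}\alpha_x1_{x\notin M}.
$$
By \eqref{geom}, $\sum_{x\notin M}\beta_x\leq C\ell^{d-1}\caN$. Moreover
$\eta(M)\leq R^3\caN$. Finally $E_X\leq E_M$, since we may fill $X\setminus M$ with
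light particles.

Average Lemma \ref{lemcut} over $r$ and $s$, with $\lambda=1/\xi$. The coefficient of
$D_x$ is at least $(\frac34U-\frac3{20}U-C\xi U^{1/2})\beta_x\geq\frac U2\beta_x$.
Using \eqref{filler}, we get
\begin{equation}\label{averaged}
K_\Lambda-E_\Lambda\geq\mathcal H+p|M|+\frac U6D(M_1)-CJR^3\ell^{d-1}\caN,
\end{equation}
where
$$
\mathcal H=\sum_{b\cap\Lambda\neq\emptyset}\alpha_bk_b-\mu\sum_x\alpha_xh_x
-\frac C\xi\sum_{x\notin M}\alpha_xh_x .
$$

{\it Step 2: the energy of the holes.} We insert \eqref{robinform} and set aside half
of the term $\tau w_b$. This provides the last sum in \eqref{fixedM}. For fixed
positions of the heavy particles, what remains is the second quantization of
$$
q(\varphi)=\sum_b\alpha_bc_b|\nabla_b\varphi|^2-\mu\sum_x\alpha_x|\varphi(x)|^2
-\frac C\xi\sum_{x\notin M}\alpha_x|\varphi(x)|^2 .
$$
Now $c_b=\tau/2$ if $b$ carries a heavy particle, and $c_b=1$ otherwise.

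Let $Q$ be an examined block outside $M$. It contains a heavy particle, and $\alpha$
varies on it by at most a factor 2. By \eqref{poinc}, its internal bonds contribute at
least $V\sum_Q\alpha_x|\varphi(x)|^2$. Half of this covers the negative terms on $Q$,
since $\mu+C/\xi\leq V/2$.

Let $\Omega$ be the set of sites of $M$ without a heavy particle. For a bond
$b=\{x,y\}$ with $x\in\Omega$ and $y\in\Lambda\setminus M$, we use the other half:
$$
c_b|\nabla_b\varphi|^2+\frac V{4d}|\varphi(y)|^2\geq\frac V{8d}|\varphi(x)|^2 .
$$
Every other boundary bond of $\Omega$ ends at a site where $\varphi$ vanishes, and it
gives at least $\frac\tau2|\varphi(x)|^2$. Thus, with $\tau'=V/8d$,
$$
q(\varphi)\geq\bigl(1_\Omega\varphi,(L_{\Omega,\tau'}-\mu)1_\Omega\varphi\bigr)
-\sum_{x:\,\dist(x,M)>W}\alpha_x|\varphi(x)|^2 .
$$
By \eqref{geom}, the weights in the last sum add up to at most $\ee^{-R/2}\caN$.

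Our choice of $a$ allows us to apply Theorem \ref{thmrobin} with parameter $\tau'$ and
range $d\ell$. A defective block has at least $\ell^d-R^3\geq\frac12\ell^d$ sites in
$\partial_{d\ell}\Omega$. The negative eigenvalues of $q$ therefore add up to at least
$$
-p|M|+\bigl(\tfrac12c_0p\ell^d-\ee^{-R/2}\bigr)\caN .
$$
Since $p\ell^d\geq JR^4\ell^{d-1}$, this and \eqref{averaged} prove \eqref{fixedM}.

{\it Step 3: localization.} As $\sum_M\chi_M^2=1$, we have
\begin{equation}\label{ims}
\sum_M(\chi_M\psi,K_\Lambda\chi_M\psi)-(\psi,K_\Lambda\psi)
=-\frac12\sum_{\sigma,\sigma'}\overline{\psi(\sigma)}\,
(K_\Lambda)_{\sigma\sigma'}\,\psi(\sigma')\,\Delta(\sigma,\sigma'),
\end{equation}
where $\Delta(\sigma,\sigma')=\sum_M(\chi_M(\sigma)-\chi_M(\sigma'))^2$. The functions
$\chi_M$ depend only on the counts $n=(\eta(Q))_Q$. So only transitions that move a
heavy particle between two blocks contribute.

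Let $\bbP_n$ be the law of the open blocks for given counts. Suppose that $n^+$ is
obtained from $n$ by adding one particle to $Q$. The event that $Q$ is examined does
not depend on whether $Q$ is open. Call its probability $\pi_Q$, and write $F$, $F^+$
for $F(n_Q)$, $F(n_Q+1)$. The product formula for $\chi_M$ gives
\begin{align*}
\sum_M\bigl(\chi_M(n)-\chi_M(n^+)\bigr)^2
&=\pi_Q\Bigl[\bigl(\sqrt F-\sqrt{F^+}\bigr)^2
+\bigl(\sqrt{1-F}-\sqrt{1-F^+}\bigr)^2\Bigr]\\
&\leq2\pi_Q\,(F-F^+)\\
&\leq4R^{-2}\,\bbP_{n^+}(Q\subset M)+2\ee^{-R}\,\bbP_{n^+}(Q\text{ is examined}).
\end{align*}
We used that $F-F^+\leq2R^{-2}F^++\ee^{-R}$.

For a transition on a bond $b$ between two blocks, let $n^+$ be the blockwise maximum
of the counts of $\sigma$ and $\sigma'$. The triangle inequality yields
$$
\Delta(\sigma,\sigma')\leq CR^{-2}\,\bbP_{n^+}(b\text{ meets }M)
+C\ee^{-R}\,\bbP_{n^+}(b\text{ meets an examined block}).
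$$
Adding heavy particles can only shrink the cluster. Both probabilities are therefore
bounded by their values for $\sigma$, and also by their values for $\sigma'$.

We now apply \eqref{schwarz} to \eqref{ims}. For the term with $R^{-2}$, we take $s=J$
when a doubly occupied site is created and $s=1$ for the other moves. For the term with
$\ee^{-R}$, we always take $s=1$. A bond that carries a heavy particle and meets an
examined block must meet a defective block or an examined block outside $M$. There are
at most $C\ell^dW^d(\caN+|\caS|)$ such bonds. Hence \eqref{ims} is at most
$\sum_M(\chi_M\psi,\mathcal R_M\chi_M\psi)$, where
$$
\mathcal R_M=\frac C{R^2}\sum_{b\subset\Lambda,\;b\cap M\neq\emptyset}
\bigl[w_b+J\eta(b)+UD(b)\bigr]+\ee^{-R/2}\bigl(\caN+|\caS|\bigr).
$$

We have $\tau\geq1/R$ and $\eta(M_1)\leq CR^3\ell^{d-1}\caN$. For large $U$, the right
side of \eqref{fixedM} minus $\mathcal R_M$ is thus at least
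$J\caN-\ee^{-R/2}|\caS|$. Taking the expectation in $\chi_M\psi$ and summing over $M$
completes the proof.
\end{proof}

\section{The ground states}\label{secgs}

\begin{proposition}\label{propdich}
Let the parameters be as in Section \ref{secdrop}, and assume {\rm(H)}. Then every
ergodic ground state is either $\omega_\mu$ or nearly half filled.
\end{proposition}

\begin{proof}
Let $\omega$ be an ergodic ground state. If $\rho_2=0$, then $\omega=\omega_\mu$. We
therefore suppose that $\rho_2>0$.

Group the blocks into cubic cells of side $m\ell$, let $\Lambda$ be a union of cells,
and choose one seed in each cell. If a seed is open and its cell contains no defective
block, then the whole cell belongs to $M$ and contains no heavy particle. A block
without heavy particles is always open. Denoting a block by $Q$ and a cell by $Q^*$, we
get
$$
\bbE\,\caN\geq|\caS|\,\bigl[\omega\bigl(\eta(Q)=0\bigr)
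-\omega\bigl(\eta(Q^*)=0\bigr)\bigr].
$$
By linearity, Proposition \ref{propdrop} applies to the restriction of $\omega$ to
$\Lambda$. Since $\omega$ is a ground state,
$\omega(K_\Lambda)-E_\Lambda=o(|\Lambda|)$. Divide by $|\caS|$ and let
$\Lambda\nearrow\bbZ^d$. Then let $m\to\infty$; the probability that $\eta(Q^*)=0$
tends to zero by ergodicity. We conclude that
\begin{equation}\label{rare}
\omega\bigl(\eta(Q)=0\bigr)\leq U\ee^{-R/2}.
\end{equation}

Next, Lemma \ref{lemcut} with $X=\emptyset$, $Z=\Lambda$ and $\lambda=1/\xi$ gives
$$
K_\Lambda-E_\Lambda\geq k(\Lambda)-\tfrac V2h(\Lambda)-C\xi D(\Lambda).
$$
By \eqref{robinform} and \eqref{poinc},
$$
k(\Lambda)\geq V\sum_Q1_{\eta(Q)\geq1}\,h(Q)
\geq Vh(\Lambda)-V\ell^d\sum_Q1_{\eta(Q)=0}.
$$
We take expectations per site and use \eqref{rare}. We also use
$\omega(D_0)\leq CJ^2$, which follows from (C). The result is
$$
\omega(h_0)\leq2U\ee^{-R/2}+C\xi V^{-1}J^2\leq U^{-3/2}.
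$$
So $\omega$ is nearly half filled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdiag} when $p\leq C_0J$]
Fix $\mu$. The function $e(\mu,v)$ is continuous and nondecreasing in $v$, and it is at
most $-p$. Let $v_{\rm c}$ be the smallest $v$ for which it equals $-p$. By (A) and
(B), $-C_1J<v_{\rm c}\leq C_1J$.

A ground state for $v>v_{\rm c}$ has energy $-p-(v-v_{\rm c})\rho_2$ at $v_{\rm c}$,
and this cannot be less than $-p$. So $\rho_2=0$, which proves (i).

Let $\mathcal V$ be the set of $v\in[-C_1J,v_{\rm c}]$ for which some ground state is
nearly half filled. It contains $-C_1J$ by (B), and it is closed by compactness of the
set of states. Let $v_1\in\mathcal V$ with $v_1<v_{\rm c}$, and let $\omega'$ be a
nearly half-filled ground state for $v_1$. Its energy is strictly less than $-p$, and
this remains true for $v$ close to $v_1$. For such $v$, hypothesis (H) holds and
$\omega_\mu$ is not a ground state. Proposition \ref{propdich} then shows that
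$v\in\mathcal V$. By connectedness, $\mathcal V$ is the whole interval.

It follows that (H) holds for all $v\in[-C_1J,v_{\rm c}]$. Now (ii) and (iii) follow
from Proposition \ref{propdich} and (B).
\end{proof}

To return to fixed densities we use a monotonicity property. Consider ground states for
$(\mu,v)$ and for $(\mu',v')$, with dopings $\delta,\delta'$ and heavy densities
$\rho_2,\rho_2'$. Adding the two variational inequalities gives
\begin{equation}\label{mono}
(\mu-\mu')(\delta-\delta')\geq(v-v')(\rho_2-\rho_2').
\end{equation}
For small $a$ and large $U$ we have $p(\mu_+)>C_0J$ and $\delta_{\mu_-}>U^{-3/2}$. We
choose the constants in Theorem \ref{thmmain} so that
$$
\delta_{\mu_-}<C\,U^{-(1+a)d/(d+2)},\qquad\delta_+<\delta_{\mu_+}.
$$

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $\omega$ be a ground state with the given densities. The minimal energy is a convex
function of $(\rho_1,\rho_2)\in[0,1]^2$, and our densities lie in the interior of this
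square. So $\omega$ is a ground state for some real $(\mu,v)$.

The state $(1-\rho_2)\omega_{\mu_+}+\rho_2\omega_{\rm H}$ is a ground state for
$(\mu_+,-p(\mu_+))$. It has the same $\rho_2$ as $\omega$ and a larger doping, so
$\mu\leq\mu_+$ by \eqref{mono}. By Theorem \ref{thmdiag}, a ground state for
$(\mu_-,v)$ has doping at most $\delta_{\mu_-}<\delta$. So $\mu\geq\mu_-$, again by
\eqref{mono}.

Theorem \ref{thmdiag} therefore applies to $\omega$. Case (i) is excluded because
$\rho_2>0$, and case (ii) because $\delta>U^{-3/2}$. In case (iii), the ergodic
decomposition gives $\omega=(1-\nu)\omega_\mu+\nu\omega'$ with $\omega'$ nearly half
filled. The same two inequalities show that $0<\nu<1$. This proves (a).

For (b), define $\mu$ by $\delta_\mu=\delta/(1-\rho_2)$. Then $\mu\leq\mu_+$, and
$p(\mu)\geq C_0J$ if $C$ is large. The state
$(1-\rho_2)\omega_\mu+\rho_2\omega_{\rm H}$ is a ground state for $(\mu,-p(\mu))$, and
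it has the given densities. Hence $\omega$ is also a ground state for these parameters.
By Theorem \ref{thmdiag} it is a mixture of $\omega_\mu$ and $\omega_{\rm H}$, and
$\rho_2$ fixes the weights.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corzero}]
We take $v=0$. On a single bond, superpose a configuration of two different particles
with the configuration in which the light one has hopped, with relative amplitude
$\pm J$. For the right sign the energy is $-J/(1+J^2)$. Covering the lattice with such
bonds shows that $e(\mu,0)\leq-J/4$.

Let $\mu_{\rm c}$ be the smallest $\mu\in[\mu_-,\mu_+]$ with $e(\mu,0)=-p(\mu)$. By the
preceding bound and Theorem \ref{thmdiag}, it exists and satisfies
$$
J/4\leq p(\mu_{\rm c})\leq C_0J .
$$
So $\mu_{\rm c}>\mu_-$, and $\delta_{\rm c}=\delta_{\mu_{\rm c}}$ is of order
$U^{-d/(d+2)}$. It is less than $\delta_+$ for small $a$ and large $U$.

For $\mu_-\leq\mu<\mu_{\rm c}$ the metal is not a ground state, so all ground states
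are nearly half filled. A limit of these states is a nearly half-filled ground state
for $\mu_{\rm c}$. Its mixtures with $\omega_{\mu_{\rm c}}$ realize every doping in
$[U^{-3/2},\delta_{\rm c}]$. The minimizers at these dopings are therefore ground
states for $(\mu_{\rm c},0)$. This shows that $e_*$ is affine on the interval, and
Theorem \ref{thmdiag}(iii) gives the rest of (a). It also gives (b) for
$\delta=\delta_{\rm c}$.

For $\mu_{\rm c}<\mu\leq\mu_+$, every ground state has doping at least $\delta_{\rm c}$
by \eqref{mono}. None of them is nearly half filled, so $\omega_\mu$ is the only ground
state by Theorem \ref{thmdiag}. This proves (b).
\end{proof}

\end{document}
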